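\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\half{{\textstyle\frac12}}
\def\Re{{\rm Re}}
\def\tr{{\rm tr}}
\def\Ran{{\rm Ran}\,}
\def\K{{\cal K}}
\def\R{{\cal R}}
\def\H{{\cal H}}

\begin{document}
\begin{center}
{\Large\bf Close-packed dimers on the projective plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We enumerate close-packed dimers on an $M\times N$ square net that is twisted in {\it both} directions, so that it lies on the real projective plane. For all $M$ and all even $N$ the generating function is given by an explicit Toeplitz-plus-Hankel determinant of order $N/2$. From it we derive the asymptotic form for a large net, including the constant factor. There is a power $N^{1/4}$, due to two conical points, and the dependence on the shape is the inverse square root of Dedekind's eta function. The solution also extends the reciprocity theorem of Lu and Wu to the boundary condition which that theorem excludes.
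\end{abstract}

{\bf keywords}: close-packed dimers, projective plane, finite-size corrections, reciprocity theorem

\section{Introduction}
The dimer problem on an $M\times N$ square net was solved in 1961 for free and periodic boundaries \cite{kas,tf}. Solutions with one twisted boundary, which give the M\"obius strip and the Klein bottle, came later \cite{bp,luwu99,tesler}. Lu and Wu \cite{luwu} treated these two surfaces for general $M$ and $N$ and deduced a reciprocity theorem. Their theorem allows free, periodic and twisted boundaries, but not twists in both directions. That remaining case is the real projective plane.

Subsequent work has given finite-size expansions for the square net \cite{ioh}, the finite-size terms of general periodic bipartite graphs on the torus \cite{ksw} and the Klein bottle \cite{cim}, and a bijective treatment of the M\"obius strip \cite{perk}. All these surfaces have Euler characteristic zero, and Cimasoni \cite{cim} lists the finite-size terms on other closed surfaces as an open problem. On the projective plane the general theory \cite{tesler,cim09} yields two Pfaffians of order $MN$, but to our knowledge the square net has been solved explicitly only for width two \cite{belcastro}. The obstacle is that the net has two conical points and no translational symmetry. Determinants of Laplacians on flat surfaces with conical points are well understood \cite{ik,finski}. However, Temperley's bijection, which relates them to dimers, requires four-sided faces, and each of our conical points lies in a two-sided face. Conformal field theory predicts a logarithmic term in the free energy \cite{cp}. For the projective plane, viewed as a cylinder between a crosscap and a ``rainbow'' boundary, this term was studied by field theory and tensor networks in \cite{wang}.

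In this paper we use the same view of the surface, together with a transfer matrix of the kind introduced by Lieb \cite{lieb}, to solve the doubly twisted net. We then prove an asymptotic formula in which the power law, the shape dependence and the constant are all explicit, and we obtain the missing reciprocity relation.

\section{Summary of results}
The net has sites $(x,y)$ with $1\le x\le N$ and $1\le y\le M$. In addition to the nearest-neighbor edges it has $M$ horizontal edges joining $(N,y)$ to $(1,M+1-y)$, and $N$ vertical edges joining $(x,M)$ to $(N+1-x,1)$. We call the latter $N$ edges the {\it seam}. Parallel edges are counted separately. In particular, opposite corners are joined by two edges, and the two faces so formed are cones of angle $\pi$. For $z_h,z_v>0$ and real $\mu$ let
\be
Z_{M,N}(z_h,z_v;\mu)=\sum z_h^{n_h}z_v^{n_v}\mu^{n_s},
\ee
where the sum runs over dimer coverings with $n_h$ horizontal and $n_v$ vertical dimers, $n_s$ of which lie on the seam. The value $\mu=0$ gives the M\"obius strip, and $\mu=1$ gives the generating function $Z^{\rm Proj}_{M,N}$ of the projective plane. The latter vanishes if $MN$ is odd, and it is invariant under $(M,z_v)\leftrightarrow(N,z_h)$. Hence nothing is lost by taking $N=2n$ even.

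Put $\rho=z_h/z_v$. Define the Fibonacci polynomials $F_j(s)$ for all integers $j$ by $F_{-1}=0$, $F_0=1$ and $F_{j+1}=sF_j+F_{j-1}$. Throughout, $k$ runs over the $n$ solutions of $e^{ikN}=-i$ in $(-\pi/2,\pi/2)$, namely
\be
k=(-1)^l\,\frac{(2l-1)\pi}{2N},\qquad l=1,\dots,n, \label{k}
\ee
and $F_j$ stands for $F_j(s)$ with $s=2\rho\cos k$.

\medskip\noindent
{\bf Theorem 1.} {\it Let $N=2n$ and $M\ge1$. Put $c_M=1$ for even $M$ and $c_M=\sqrt2$ for odd $M$. Then
\be
Z_{M,N}(z_h,z_v;\mu)=c_M\,z_v^{MN/2}\;\Re\,\det G, \label{main}
\ee
where $G$ is the $n\times n$ matrix
\begin{align}
G_{mm'}=\frac1n\sum_k\Big[&F_M\,e^{2ik(m-m')}+\mu^2F_{M-2}\,e^{-2ik(m-m')}
+2\mu F_{M-1}\cos k(2m+2m'-3)\nonumber\\
&+2i\mu\sin\frac{M\pi}2\,\sin k(2m+2m'-3)\Big]. \label{G}
\end{align}}

At $\mu=0$ a Fourier transformation diagonalizes $G$, and (\ref{main}) becomes the M\"obius product $c_Mz_v^{MN/2}\prod_kF_M$ of \cite{luwu}. For $N=2$ and $z_h=z_v=\mu=1$ it gives $4,6,16,22,60$ for $M=1,\dots,5$.

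\medskip\noindent
{\bf Theorem 2.} {\it Fix $z_h,z_v>0$. Let $M,N\to\infty$ with $MN$ even and $M/N$ bounded away from $0$ and $\infty$, and put $\tau=z_hM/(z_vN)$. Then
\be
Z^{\rm Proj}_{M,N}=c_{M+N}\;{\cal C}\,
\left(\frac{z_vN}{\sqrt{z_h^2+z_v^2}}\right)^{1/4}
\frac{e^{MNf}}{\sqrt{\eta(i\tau)}}\;\big(1+o(1)\big). \label{asym}
\ee
Here $\eta(i\tau)=e^{-\pi\tau/12}\prod_{j\ge1}(1-e^{-2\pi j\tau})$,
\be
f=\frac1{4\pi^2}\int_0^\pi\!\!\int_0^\pi\ln\big(4z_h^2\cos^2\theta+4z_v^2\cos^2\theta'\big)\,d\theta\,d\theta'
\ee
is the usual bulk free energy, and, with $\zeta$ the Riemann zeta function,
\be
{\cal C}=\frac{2^{1/12}\,e^{3\zeta'(-1)}\,\Gamma(1/4)}{\pi^{1/4}\,\Gamma(3/4)}=1.433\ldots
\ee}

These theorems are proved in Sections 3 and 4. The reciprocity theorem is stated and proved in Section 5.

\section{The projective plane}
By homogeneity we set $z_v=1$ and $z_h=\rho$. Let $L=\lfloor M/2\rfloor$. For $1\le y\le L$, the rows $y$ and $M+1-y$ form a ring of $2N$ sites, in which $(x,y)$ has position $x$ and $(x,M+1-y)$ has position $N+x$. Positions are taken modulo $2N$.

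By the edge at position $j$ of {\it level} $y\ge1$ we mean the vertical edge leading from position $j$ of ring $y$ toward the middle of the net. Level $0$ consists of the seam edges, each of which appears at two positions $j$ and $1-j$. (For $M=1$, the positions $x$ and $N+x$ of level $0$ are the seam edges below and above the site $(x,1)$.)

Given a covering, place a {\it particle} at position $j$ of level $y$ if either $j+y$ is even and the edge is occupied, or $j+y$ is odd and the edge is vacant. At level $0$ each pair $\{j,1-j\}$ then holds exactly one particle. It sits at the even position precisely when the seam edge is occupied.

Now compare levels $y-1$ and $y$. At a site of ring $y$ that is covered by a vertical dimer, the particle number is unchanged. A horizontal dimer moves a particle from its end $j\equiv y$ (mod 2) to its other end. Thus the configurations of ring $y$ correspond to the ways in which particles at positions $j\equiv y$ can hop to empty neighboring positions, with weight $\rho$ per hop. There are $N$ particles at every level.

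Let $\H$ be the real space with orthonormal basis $\delta_1,\dots,\delta_{2N}$, and extend the notation by $\delta_{j+2N}=-\delta_j$. Define
\be
S\delta_j=\delta_{j+1},\quad C=S+S^{-1},\quad \sigma\delta_j=(-1)^j\delta_j,\quad
E_y=\half\big(1+(-1)^y\sigma\big),\quad t_y=1+\rho\,CE_y .
\ee
For a set $X$ of $N$ positions put $e_X=\delta_{j_1}\wedge\dots\wedge\delta_{j_N}$, where $j_1<\dots<j_N<j_1+2N$ represent $X$. Since $N$ is even, $e_X$ does not depend on the choice of representatives. A hop to an empty neighboring position therefore produces no sign, and the transfer matrix of ring $y$ is the $N$-th exterior power of $t_y$.

The state at level $0$ is
\be
\sum_X\mu^{n_s}e_X=f_1\wedge\dots\wedge f_N,\qquad
f_x=\begin{cases}\delta_x+\mu\,\delta_{1-x},&x\ {\rm odd},\\ \mu\,\delta_x-\delta_{1-x},&x\ {\rm even}.\end{cases} \label{f}
\ee
Indeed, the sign $(-1)^{x-1}$ of $\delta_{1-x}$ cancels the sign needed to move it past the $x-1$ earlier factors.

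The operator $T=S^N$ commutes with every $t_y$, and $T^2=-1$. With $v_m=f_{2m-1}$ we have $Tv_m=f_{N+2-2m}$. Reordering the factors of (\ref{f}) costs the sign $(-1)^{n(n-1)/2}$ twice, so the state at level $L$ is
\be
\Phi=w_1\wedge\dots\wedge w_n\wedge Tw_1\wedge\dots\wedge Tw_n,\qquad w_m=t_L\cdots t_1v_m. \label{Phi}
\ee

For $w\in\H$ write $w(j)=\langle\delta_j,w\rangle$ and $\tilde w(j)=w(j)+iw(j+N)$. The map $w\mapsto(\tilde w(1),\dots,\tilde w(N))$ identifies $\H$ isometrically with $\mathbb C^N$, and $T$ becomes multiplication by $i$. Since $\tilde w(j+N)=-i\tilde w(j)$, we obtain unitary coordinates $w_e(k),w_o(k)$ by writing
\be
\tilde w(j)=\frac1{\sqrt n}\sum_ke^{ik(j-1/2)}\times
\begin{cases}w_e(k),&j\ {\rm even},\\ w_o(k),&j\ {\rm odd}.\end{cases} \label{fourier}
\ee
For odd $y$ the operator $t_y$ adds $sw_o$ to $w_e$, and for even $y$ it adds $sw_e$ to $w_o$. Introduce the $n\times n$ matrices
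\be
(Y_j)_{km}=F_j\,e^{-ikp_m}+\mu F_{j-1}\,e^{ikp_m},\qquad p_m=2m-\tfrac32 .
\ee
They satisfy $Y_{j+1}=sY_j+Y_{j-1}$, and the even and odd coordinates of $v_m$ are the $m$-th columns of $Y_{-1}/\sqrt n$ and $Y_0/\sqrt n$. By induction, the coordinates of $w_m$ are the $m$-th column of $Y_L/\sqrt n$ on the sublattice $j\equiv L+1$, and the $m$-th column of $Y_{L-1}/\sqrt n$ on the sublattice $j\equiv L$.

It remains to close the net in the middle. This step depends on the parity of $M$.

\subsection{$M=$ even}
The edges of level $L$ join position $j$ to position $j+N$. Hence $Z$ is the sum of $\langle e_X,\Phi\rangle$ over all $X=X_0\cup(X_0+N)$, where $X_0$ is an $n$-subset of $\{1,\dots,N\}$. By (\ref{Phi}), $\langle e_X,\Phi\rangle$ is the determinant of the real form of the complex matrix $(\tilde w_m(x))_{x\in X_0}$. It therefore equals $|\det(\tilde w_m(x))_{x\in X_0}|^2$. The Cauchy--Binet formula gives
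\be
Z=\det\Big[\frac1n\big(Y_L^*Y_L+Y_{L-1}^*Y_{L-1}\big)\Big]. \label{even}
\ee
By the addition formula $F_{a+b}=F_aF_b+F_{a-1}F_{b-1}$, the matrix in brackets is $G$. This proves Theorem 1 for even $M$.

\subsection{$M=$ odd}
The middle row is now a ring of $N$ sites, and its site $x$ is attached to the positions $x$ and $x+N$ of level $L$. If $x$ is covered vertically, exactly one of these two positions holds a particle, and either choice is allowed. If $x$ is covered horizontally, both hold a particle when $x\equiv L+1$, and neither does when $x\equiv L$.

As in \cite{tesler,luwu}, imaginary weights take care of the signs. Put
\be
h_x^0=\delta_x+i(-1)^x\delta_{x+N},\qquad
h_x=\begin{cases}h^0_x,&x\equiv L+1,\\ (1+\half\rho C)h_x^0,&x\equiv L.\end{cases}
\ee
We claim that $h_1\wedge\dots\wedge h_N$ is the sum of $\rho^{n_h}e_X$ over the configurations of the middle row, each term being multiplied by $1$ or by $i$.

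First expand $h_1^0\wedge\dots\wedge h_N^0$, and consider a term in which $r$ of the factors contribute $\delta_{x+N}$. Putting the factors in order takes $\sum(N-x)-r(r-1)/2$ transpositions, the sum being over those $r$ factors. The coefficient of $e_X$ is thus $i^r(-1)^{r(r-1)/2}=i^{r^2}$, which is $1$ for even $r$ and $i$ for odd $r$.

A term $\half\rho S^{\pm1}$ moves the particle attached to $x$ into the empty position attached to $x\pm1$. It produces no sign, and it creates the particle pattern of a horizontal dimer. Each dimer arises in two ways, which differ by shifting the two initial particles by $N$. The two values of $r$ have the same parity, so the two contributions add to give the weight $\rho$. This proves the claim.

Since $\Re(1-i)=\Re[(1-i)i]=1$, we obtain, with a bilinear pairing,
\be
Z=\Re\big[(1-i)\langle h_1\wedge\dots\wedge h_N,\Phi\rangle\big]. \label{re}
\ee
Let $H_e=(\langle h_x,w_m\rangle)_{x\ \rm even}$, and let $H_o$ be the complex conjugate of $(\langle h_x,w_m\rangle)_{x\ \rm odd}$. Note that $\langle h^0_x,w\rangle$ is $\tilde w(x)$ for even $x$ and its conjugate for odd $x$. Listing the odd rows first, we find that the pairing in (\ref{re}) is
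\be
(-1)^{n(n-1)/2}\det\begin{pmatrix}\bar H_o&-i\bar H_o\\ H_e&iH_e\end{pmatrix}
=2^n\,i^{n^2}\det H_e\,\det\bar H_o .
\ee
By (\ref{fourier}), each of $H_e,H_o$ is a unitary Fourier matrix times a matrix of coordinates. One coordinate matrix is $Y_L/\sqrt n$. The other is
\[
\big(Y_{L-1}+\half sY_L\big)/\sqrt n=(Y_{L+1}+Y_{L-1})/(2\sqrt n).
\]
The two Fourier matrices differ by the factor ${\rm diag}(e^{ik})$, and (\ref{k}) gives $\sum_kk=(-1)^n\pi/4$. For both parities of $n$ we have $i^{n^2}e^{i(-1)^n\pi/4}=e^{i\pi/4}$. Since a real part is unchanged by conjugation, (\ref{re}) becomes
\be
Z=\sqrt2\;\Re\det\Big[\frac1n\,Y_L^*\big(Y_{L+1}+Y_{L-1}\big)\Big]. \label{odd}
\ee
The addition formula and the identity $F_L^2-F_{L+1}F_{L-1}=(-1)^L$ give
\begin{gather*}
F_L(F_{L+1}+F_{L-1})=F_M,\qquad F_{L-1}(F_L+F_{L-2})=F_{M-2},\\
F_L(F_L+F_{L-2})=F_{M-1}+(-1)^L,\qquad F_{L-1}(F_{L+1}+F_{L-1})=F_{M-1}-(-1)^L .
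\end{gather*}
As $(-1)^L=\sin(M\pi/2)$, the matrix in (\ref{odd}) is again $G$. This completes the proof of Theorem 1.

\section{The large net}
In this section $\mu=1$ and $N=2n$. Let $\lambda=\lambda_k>1$ solve $\lambda-\lambda^{-1}=s$, and let $\Lambda={\rm diag}(\lambda_k)$. Define the $n\times n$ matrices
\be
O_{km}=\frac{e^{ikp_m}+\lambda e^{-ikp_m}}{\sqrt{n(1+\lambda^2)}},\qquad
O'_{km}=\frac{\lambda e^{ikp_m}-e^{-ikp_m}}{\sqrt{n(1+\lambda^2)}} . \label{O}
\ee
From $F_j=(\lambda^{j+1}-(-\lambda)^{-j-1})/(\lambda+\lambda^{-1})$ we get
\[
Y_j=\sqrt n\,\Lambda(1+\Lambda^2)^{-1/2}\big[\Lambda^jO+(-\Lambda)^{-j-1}O'\big].
\]
Substituting into (\ref{even}) and (\ref{odd}), and putting $\varepsilon=(-1)^{L+1}$, we find
\be
G=\begin{cases}O^*\Lambda^MO+O'^*\Lambda^{-M}O',&M\ {\rm even},\\
(O+\varepsilon\Lambda^{-M}O')^*\,\Lambda^M\,(O-\varepsilon\Lambda^{-M}O'),&M\ {\rm odd}.\end{cases}
\ee
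We show below that $O$ is invertible. With $K=O'O^{-1}$ and $A=\Lambda^{-M/2}K\Lambda^{-M/2}$ it follows that
\be
\det G=\det\Lambda^M\cdot\Omega_N(\rho)\cdot\R,\qquad \Omega_N(\rho)=|\det O|^2, \label{split}
\ee
where
\be
\R=\begin{cases}\det(I+A^*A),&M\ {\rm even},\\ \overline{\det(I+\varepsilon A)}\,\det(I-\varepsilon A),&M\ {\rm odd}.\end{cases}
\ee
The factor $\Omega_N$ will give the power law and the constant, and $\R$ will give the eta function. After two preparatory steps we evaluate them in turn.

\subsection{A uniform bound}
The symmetric operator $\Theta=t_2t_1$ acts on $(w_e,w_o)$ by the matrix $\left(\begin{smallmatrix}1&s\\ s&1+s^2\end{smallmatrix}\right)$. Its eigenvectors are $(1,\lambda)$ and $(\lambda,-1)$, with eigenvalues $\lambda^2$ and $\lambda^{-2}$. Let $\Pi$ be the orthogonal projection onto the eigenspaces with eigenvalue greater than $1$. Its range has real dimension $N$.

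Let $V$ be the real span of $f_1,\dots,f_N$, and let $P$ and $Q$ be the orthogonal projections onto $V$ and $V^\perp$. The vectors $v_m/\sqrt2$ form a complex orthonormal basis of $V$. For $v=\sum c_mv_m$, the vectors $Oc$ and $O'c$ are the coordinates of $\Pi v$ and $(1-\Pi)v$ in an orthonormal eigenbasis. In particular
\be
\|Oc\|^2+\|O'c\|^2=2\|c\|^2,\qquad \Omega_N^2={\det}_{\mathbb R}\big(2P\Pi P|_V\big). \label{norm}
\ee

It is convenient to use the vectors
\[
g_x=2^{-1/2}(-1)^{x(x-1)/2}\big(\delta_x-(-1)^x\delta_{1-x}\big),\qquad x\in\mathbb Z .
\]
They satisfy $g_{x+2N}=-g_x$. The vectors $g_1,\dots,g_N$ are an orthonormal basis of $V$, and $g_{1-N},\dots,g_0$ are one of $V^\perp$. Put $Ug_x=g_{x+1}$ and $D=C\sigma$. Direct substitution gives
\be
\sigma g_x=g_{1-x},\quad D=U-U^{-1},\quad t_y=1+(-1)^y\rho DE_y,\quad Tg_x=(-1)^{n+x-1}g_{N+1-x}. \label{g}
\ee

\medskip\noindent
{\bf Lemma 1.} {\it There is a linear map $B:V\to V^\perp$ with $\|B\|\le1$ such that $\Ran\Pi=\{v+Bv:v\in V\}$. Moreover, $O$ is invertible and $\|K\|\le1$.}

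\medskip\noindent
{\it Proof}: Let $\Sigma=P-Q$, and let $E$ be the projection onto the span of $g_0,g_1,g_N,g_{N+1}$. By (\ref{g}), $\Sigma D-D\Sigma=2\sigma E$. The operator $\sigma$ commutes with $E$ and anticommutes with $\Sigma$ and $D$. Hence $E_yD\Sigma DE_y=0$, and
\[
t_y^{\sf T}\,\Sigma\,t_y=\Sigma+(-1)^y\rho\,(\Sigma D-D\Sigma)E_y=\Sigma+2\rho\,EE_y\ \ge\ \Sigma .
\]
Therefore $\Theta^{\sf T}\Sigma\Theta\ge\Sigma$. For $u\in\Ran\Pi$ this gives
\[
\langle u,\Sigma u\rangle\ge\langle\Theta^{-j}u,\Sigma\,\Theta^{-j}u\rangle\to0\qquad(j\to\infty),
\]
that is, $\|Qu\|\le\|Pu\|$. Since $\Ran\Pi$ and $V$ have the same dimension, the first statement follows. For nonzero $v\in V$ we then have
\[
\|\Pi v\|\ge\frac{\langle v,v+Bv\rangle}{\|v+Bv\|}\ge\frac{\|v\|}{\sqrt2}.
\]
By (\ref{norm}) this means $\|Oc\|\ge\|c\|\ge\|O'c\|$, which proves the second statement. \hfill$\Box$

\subsection{Explicit vectors in the range of $\Pi$}
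For $v=\sum_{x=1}^{2N}a_xg_x$ and $e^{2iNq}=-1$, put $\hat v(q)=\sum_xa_xe^{iq(x-1/2)}$. Then $U$ multiplies $\hat v(q)$ by $e^{iq}$, and $\sigma$ replaces $q$ by $-q$. From (\ref{g}) we get $\Theta=1-\half\rho^2D^2+(\rho D+\half\rho^2D^2)\sigma$, so
\[
\widehat{\Theta v}(q)=(1+2\rho^2\sin^2q)\,\hat v(q)+2i\rho\sin q\,(1+i\rho\sin q)\,\hat v(-q).
\]
Hence $v\in\Ran\Pi$ if and only if
\be
\hat v(q)=i\,e^{i\chi(q)}\,\hat v(-q),\qquad \chi(q)=\arctan(\rho\sin q), \label{sea}
\ee
for the $N$ allowed values of $q$ in $(0,\pi)$.

Write $\rho=2\kappa/(1-\kappa^2)$ with $0\le\kappa<1$, and put $w=e^{iq}$ and $w^{1/2}=e^{iq/2}$. The factorization $1\pm i\rho\sin q=(1\pm\kappa w)(1\mp\kappa/w)/(1-\kappa^2)$ gives
\be
i\chi(q)={\rm artanh}(\kappa w)-{\rm artanh}(\kappa/w)=\sum_{r\ \rm odd}\frac{\kappa^r}r\,(w^r-w^{-r}), \label{chi}
\ee
where $r\ge1$. We solve (\ref{sea}) by Wiener--Hopf factorization, as is usual for Toeplitz-plus-Hankel operators (compare \cite{be}). Let
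\be
\phi(\beta)=\sqrt{1-\beta^2}\,\sqrt{\frac{1-\kappa\beta}{1+\kappa\beta}},\qquad
\psi_0(w)=w^{1/2}\phi(1/w),\qquad \psi_j(w)=(w^j+w^{-j})\,\psi_0(w)\quad(j\ge1).
\ee
Each $\psi_j$ is an absolutely convergent series in descending half-integer powers of $w$, with real coefficients and leading term $w^{j+1/2}$. So there is a unique combination of $\psi_0,\dots,\psi_a$ of the form
\be
\Psi_a(w)=w^{a+1/2}+\sum_{b\ge0}\K_{ab}\,w^{-b-1/2}.
\ee

\medskip\noindent
{\bf Lemma 2.} {\it For all $0<q<\pi$ we have $\Psi_a(e^{iq})=ie^{i\chi(q)}\Psi_a(e^{-iq})$. Furthermore
\be
\K(\alpha,\beta):=\sum_{a,b\ge0}\K_{ab}\,\alpha^a\beta^b
=\frac1{\beta-\alpha}\left[\frac{\phi(\beta)\,(1-\alpha^2)}{\phi(\alpha)\,(1-\alpha\beta)}-1\right]. \label{kernel}
\ee}

\noindent
{\it Proof}: For $0<q<\pi$ the argument of $1-e^{-2iq}$ is $\pi/2-q$. Together with (\ref{chi}) this gives $\phi(e^{-iq})/\phi(e^{iq})=ie^{-iq}e^{i\chi(q)}$. Thus every $\psi_j$, and hence every $\Psi_a$, satisfies the first identity. Next, with $\beta=1/w$ and $|\alpha|<1$,
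\[
\frac1{\phi(\alpha)}\sum_{j\ge0}\alpha^j\psi_j(w)
=\frac{w^{1/2}\,\phi(\beta)\,(1-\alpha^2)}{\phi(\alpha)(1-\alpha w)(1-\alpha\beta)}
=\frac{w^{1/2}}{1-\alpha w}+\beta^{1/2}\,\K^*(\alpha,\beta),
\]
where $\K^*$ denotes the right side of (\ref{kernel}). This function is holomorphic for $|\alpha|,|\beta|<1$. The coefficient of $\alpha^a$ is therefore $\Psi_a$, and $\K^*=\K$. \hfill$\Box$

\subsection{The power law and the constant}
{\bf Lemma 3.} {\it As $N\to\infty$, $\ \Omega_N(\rho)\sim{\cal C}\,N^{1/4}(1+\rho^2)^{-1/8}$.}

\medskip\noindent
{\it Proof}: We first compare $\Omega_N(\rho)$ with $\Omega_N(0)$, which is defined by putting $\lambda=1$ in (\ref{O}). By (\ref{sea}), the vectors
\[
u_q=N^{-1/2}\sum_{x=1}^{2N}\cos\Big(q(x-\half)-\frac\pi4-\frac{\chi(q)}2\Big)\,g_x,\qquad 0<q<\pi,
\]
form an orthonormal basis of $\Ran\Pi$. By (\ref{norm}), $\Omega_N=2^n|\det W|$, where $W$ is the $N\times N$ matrix with columns $Pu_q$. By (\ref{chi}),
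\[
\frac{du_q}{d\kappa}=Ju_q,\qquad J=\frac12\sum_{r\ \rm odd}\kappa^{r-1}(U^r-U^{-r}).
\]
Since $u_q=(1+B)Pu_q$, we have $dW/d\kappa=(PJP+PJB)W$. The operator $J$ is antisymmetric, so $\tr(PJP)=0$. Also $T$ commutes with $P$ and $B$, and $TUT^{-1}=-U^{-1}$ by (\ref{g}). Hence $\tr(PU^{-r}B)=-\tr(PU^rB)$ for odd $r$, and
\be
\frac{d}{d\kappa}\ln\Omega_N=\sum_{r\ \rm odd}\kappa^{r-1}\,\tr(PU^rB). \label{dlog}
\ee
The rank of $PU^rQ$ is at most $r$, so $|\tr(PU^rB)|\le r$ by Lemma 1.

Fix $a$ and let $N>a$. By Lemma 2 and (\ref{sea}), the vector $g_{a+1}+\sum_{b\ge0}\K_{ab}\,g_{-b}$ lies in $\Ran\Pi$. Its terms with $b<N$ lie in $V^\perp$, and the sum of the remaining terms tends to $0$ as $N\to\infty$. Since $\|B\|\le1$, it follows that $\langle g_{-b},Bg_{a+1}\rangle\to\K_{ab}$. For fixed $r$ we obtain
\[
\tr(PU^rB)=\sum_{x=1}^r\langle g_{x-r},Bg_x\rangle\ \longrightarrow\sum_{a+b=r-1}\K_{ab}.
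\]
By (\ref{kernel}),
\[
\K(\alpha,\alpha)=\frac{\phi'(\alpha)}{\phi(\alpha)}+\frac{\alpha}{1-\alpha^2}=-\frac{\kappa}{1-\kappa^2\alpha^2},
\]
so the limit equals $-\kappa^r$ for odd $r$. Thus (\ref{dlog}) tends to $-\kappa/(1-\kappa^4)$, and it is bounded by $(1-\kappa)^{-2}$. Integration from $0$ gives
\be
\lim_{N\to\infty}\frac{\Omega_N(\rho)}{\Omega_N(0)}=\Big(\frac{1+\kappa^2}{1-\kappa^2}\Big)^{-1/4}=(1+\rho^2)^{-1/8}. \label{ratio}
\ee

At $\rho=0$ the entries of $O$ are $(2/n)^{1/2}\cos\big((l-\half)\theta_m\big)$ with $\theta_m=(m-\frac34)\pi/n$. The quotient $\cos((l-\half)\theta)/\cos(\theta/2)$ is a monic polynomial of degree $l-1$ in $2\cos\theta$. Hence
\[
\big|\det\cos\big((l-\half)\theta_m\big)\big|=\prod_m\cos\frac{\theta_m}2\prod_{m<m'}4\sin\frac{\theta_{m'}-\theta_m}2\,\sin\frac{\theta_{m'}+\theta_m}2 .
\]
If $\theta_m$ is replaced by $(m-\half)\pi/n$, the matrix $O$ becomes orthogonal and the differences $\theta_{m'}-\theta_m$ are unchanged. Dividing the two formulas, and writing $[t]=\sin(\pi t/N)$, we get
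\begin{align}
\Omega_N(0)&=\prod_{m=1}^n\cot\frac{\theta_m}2\ \prod_{m,m'=1}^n\frac{[m+m'-\frac32]}{[m+m'-1]}\nonumber\\
&=\prod_{m=1}^n\frac{[m-\frac14]}{[m-\frac34]}\ \cdot\ \cos^n\frac\pi{2N}\ \cdot\ \prod_{j=1}^{n-1}\left(\frac{[j-\half][j+\half]}{[j]^2}\right)^j. \label{zero}
\end{align}
In the second line we have paired $j=m+m'-1$ with $N-j$.

The middle factor of (\ref{zero}) tends to $1$. In the other two write $\sin\theta=\theta e^{\ell(\theta)}$, where $\ell$ is smooth on $[0,\pi/2]$. The contributions of $\ell$ are Riemann sums. The first product is asymptotic to
\[
\frac{\Gamma(1/4)}{\Gamma(3/4)}\,n^{1/2}\exp\Big(\frac12\int_0^{\pi/2}\ell'(\theta)\,d\theta\Big)=\frac{\Gamma(1/4)}{\Gamma(3/4)}\Big(\frac N\pi\Big)^{1/2}.
\]
The last product is asymptotic to
\[
\prod_{j=1}^{n-1}\Big(1-\frac1{4j^2}\Big)^j\exp\Big(\frac14\int_0^{\pi/2}\theta\,\ell''(\theta)\,d\theta\Big)
=\Big(\frac{\pi}{2e}\Big)^{1/4}\prod_{j=1}^{n-1}\Big(1-\frac1{4j^2}\Big)^j .
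\]
We now use a classical formula, known from the diagonal correlation of the critical Ising model \cite{mw}:
\[
\Big(\frac2\pi\Big)^n\prod_{j=1}^{n-1}\Big(1-\frac1{4j^2}\Big)^{j-n}\sim2^{1/12}e^{3\zeta'(-1)}\,n^{-1/4}.
\]
By Wallis' product, $(2/\pi)^n\prod_{j<n}(1-1/4j^2)^{-n}=\prod_{j\ge n}(1-1/4j^2)^n\to e^{-1/4}$. So the last product in (\ref{zero}) is asymptotic to $2^{1/12}e^{3\zeta'(-1)}(N/\pi)^{-1/4}$. Hence $\Omega_N(0)\sim{\cal C}N^{1/4}$, and (\ref{ratio}) completes the proof. \hfill$\Box$

\subsection{The eta function}
{\bf Lemma 4.} {\it Let $N\to\infty$ and $\rho M/N\to\tau\in(0,\infty)$, and put $z=e^{-\pi\tau}$. Then, whatever the parity of $M$,}
\[
\R\ \longrightarrow\ \prod_{j\ge1}(1-z^{2j})^{-1/2}.
\]

\noindent
{\it Proof}: In this proof $\psi_j$, $\Psi_j$ and $\K_{ab}$ are taken at $\kappa=0$, although $\rho$ is arbitrary. Then (\ref{kernel}) shows that $\K_{ab}=-\K_{ba}$, and that $\K_{ab}=0$ when $a+b$ is even. Label the values of $k$ by $a=0,\dots,n-1$, with
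\[
k=(-1)^{n-a}\Big(\frac\pi2-\frac{\omega_a}N\Big),\qquad\omega_a=(a+\half)\pi .
\]
Regard $\mathbb C^n$ as a subspace of $\ell^2$, and extend matrices by zero.

\medskip
(i) {\it The limit of $K$.} For $-1\le\xi\le1$ put
\[
\varphi_j(\xi)=\Re\big[e^{-i\pi/4}\Psi_j(e^{i\pi\xi})\big]
=\cos\Big(\omega_j\xi-\frac\pi4\Big)-\sum_b\K_{jb}\sin\Big(\omega_b\xi-\frac\pi4\Big).
\]
This function is continuous. By Lemma 2 with $\chi=0$, it vanishes for $\xi<0$. The functions $\cos(\omega_a\xi-\pi/4)$ and $\sin(\omega_a\xi-\pi/4)$ are orthonormal on $(-1,1)$.

Let $\xi_m=p_m/N$, and take $c_m=(-1)^{m+1}(2n)^{-1/2}\varphi_j(\xi_m)$. We have
\[
e^{ikp_m}=(-1)^{m+1}\exp\big[-i(-1)^{n-a}(\omega_a\xi_m-\pi/4)\big],
\]
and $\lambda_k\to1$ for fixed $a$. The components of $Oc$ and $O'c$ are thus Riemann sums on $(0,1)$, and
\[
(Oc)_a\to\begin{cases}1,&a=j,\\0,&a\ne j,\end{cases}\qquad\quad(-1)^n(O'c)_a\to i(-1)^a\K_{ja}.
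\]
By (\ref{norm}), $\|Oc\|^2+\|O'c\|^2\to\int\varphi_j^2=1+\sum_a\K_{ja}^2$, which is the squared norm of the limit. So both vectors converge in $\ell^2$. Now $K(Oc)=O'c$ and $\|K\|\le1$. Therefore $(-1)^nK$ converges strongly to the contraction $K^\infty$ with entries $K^\infty_{aj}=i(-1)^a\K_{ja}$.

\medskip
(ii) {\it The limit of $\R$.} We have $\ln\lambda_k={\rm arcsinh}\big(\rho\sin(\omega_a/N)\big)$. Hence $\lambda_k^{-M}\to z^{a+1/2}$ for fixed $a$, and $\lambda_k^{-M}\le e^{-\gamma a}$ for some $\gamma>0$ independent of $N$. So $\Lambda^{-M/2}$ converges in Hilbert--Schmidt norm to $\Delta={\rm diag}(z^{(a+1/2)/2})$. It follows that $(-1)^nA$ converges in trace norm to $A_\infty=\Delta K^\infty\Delta$, and the determinants converge accordingly.

The two symmetries of $\K_{ab}$ show that $A_\infty^*=-A_\infty$, and that conjugation by ${\rm diag}((-1)^a)$ changes the sign of $A_\infty$. Thus $\det(I+A_\infty)$ and $\det(I-A_\infty)$ are equal and real. For both parities of $M$ we obtain
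\[
\R\to\det(I+A_\infty)\det(I-A_\infty)=\det(I+A_\infty^*A_\infty).
\]

\medskip
(iii) {\it Evaluation.} The last determinant is the limit of its leading $r\times r$ minors. Let $\Psi_{j,x}$ be the coefficient of $w^{x-1/2}$ in $\Psi_j$. The $r$-th minor is
\be
z^{r^2/2}\,\det\Big[\sum_xz^{1/2-x}\,\Psi_{j,x}\Psi_{j',x}\Big]_{0\le j,j'<r}. \label{minor}
\ee
We may replace the $\Psi_j$ by the $\psi_j$, since the two families are related by a unitriangular matrix. For $j<r$ write $\beta^{r-1/2}\psi_j(1/\beta)=\sum_{d\ge0}\gamma_{jd}\beta^d$, so that $d=r-x$. By the Cauchy--Binet formula, (\ref{minor}) equals
\[
\sum_\nu z^{|\nu|}\,b_\nu^2,\qquad b_\nu=\det\big(\gamma_{j,\,\nu_l+r-l}\big)_{0\le j<r,\ 1\le l\le r},
\]
where $\nu$ runs over partitions with at most $r$ parts.

On the other hand, $\psi_j/\psi_0$ is a monic polynomial of degree $j$ in $w+w^{-1}$. The Vandermonde formula gives
\[
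\det\Big[\sum_d\gamma_{jd}\beta_l^{\,d}\Big]=\pm\prod_l\sqrt{1-\beta_l^2}\ \prod_{l<l'}(\beta_l-\beta_{l'})(1-\beta_l\beta_{l'}).
\]
Expand the left side by Cauchy--Binet and divide by $\prod_{l<l'}(\beta_l-\beta_{l'})$. This shows that $\pm b_\nu$ is the coefficient of the Schur function $s_\nu$ in
\[
\prod_{l,l'}(1-\beta_l\beta_{l'})^{1/2}=\exp\Big(-\sum_{j\ge1}\frac{{\sf p}_j^2}{2j}\Big),\qquad{\sf p}_j=\sum_l\beta_l^{\,j}.
\]
In particular, $b_\nu^2$ does not depend on $r$. In the Hall scalar product the Schur functions are orthonormal, and the monomials $\prod_j{\sf p}_j^{m_j}$ are orthogonal with squared norms $\prod_jj^{m_j}m_j!$ \cite[Ch.~I.4]{mac}. Letting $r\to\infty$, we find
\[
\sum_\nu z^{|\nu|}b_\nu^2=\prod_{j\ge1}\sum_{m\ge0}\frac{j^{2m}(2m)!}{(2j)^{2m}(m!)^2}\,z^{2jm}=\prod_{j\ge1}(1-z^{2j})^{-1/2}.
\]
This proves the lemma. \hfill$\Box$

\medskip
The same infinite product appears as the sum of the pillowcase weights of Eskin and Okounkov \cite{eo}.

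\subsection{Proof of Theorem 2}
Because $\eta(i/\tau)=\sqrt\tau\,\eta(i\tau)$, the right side of (\ref{asym}) is invariant under $(M,z_v)\leftrightarrow(N,z_h)$. Passing to subsequences, we may therefore assume that $N$ is even and that $\tau$ converges. Then $c_{M+N}=c_M$. The Euler--Maclaurin formula for the midpoint rule gives
\[
\ln\det\Lambda^M=M\sum_{a=0}^{n-1}{\rm arcsinh}\Big(\rho\sin\frac{\omega_a}N\Big)
=\frac{MN}\pi\int_0^{\pi/2}{\rm arcsinh}(\rho\sin q)\,dq+\frac{\pi\rho M}{24N}+O\Big(\frac M{N^3}\Big).
\]
Carrying out one of the integrations in $f$ shows that
\[
f=\half\ln z_v+\frac1\pi\int_0^{\pi/2}{\rm arcsinh}(\rho\sin q)\,dq .
\]
Hence $z_v^{MN/2}\det\Lambda^M\sim e^{MNf+\pi\tau/24}$. Inserting this and Lemmas 3 and 4 into (\ref{split}) and (\ref{main}) yields (\ref{asym}). \hfill$\Box$

\section{A reciprocity theorem}
For fixed width, the number of dimer coverings of a rectangle obeys a linear recurrence in the length, so it can be continued to negative lengths. Stanley \cite{stanley} found that the continued sequence repeats the original one up to sign, and Propp \cite{propp} explained this combinatorially. Lu and Wu \cite{luwu} obtained relations of the same kind for periodic and singly twisted boundaries. Their sign is $(-1)^{MN/2}$ for even $N$.

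Fix an even $N$ and write $Z_M(\mu)=Z_{M,N}(\rho,1;\mu)$. The right side of (\ref{main}) is defined for every integer $M$ and is a finite linear combination of exponentials in $M$. It is therefore the continuation of $Z_M(\mu)$ by its linear recurrence.

\medskip\noindent
{\bf Theorem 3.} {\it For even $N$ and $M\ge1$,
\be
Z_{-M}(\mu)=(-1)^{MN/2}\,\mu^N\,Z_M(-1/\mu) \label{rec}
\ee
as polynomials in $\mu$. In particular, the continuation to $-M$ of the number of dimer coverings of the $M\times N$ projective plane is $(-1)^{MN/2}$ times the number of coverings with $n_s$ even minus the number with $n_s$ odd.}

\medskip\noindent
{\it Proof}: Denote the matrix (\ref{G}) by $G_M(\mu)$. The recurrence for $F_j$ gives $F_{-j-2}=(-1)^jF_j$. Substituting this into (\ref{G}), and noting that its last term is present only for odd $M$, we find
\[
\overline{G_{-M}(\mu)}=(-1)^M\mu^2\,G_M(-1/\mu).
\]
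Taking the real part of the determinant gives (\ref{rec}), since $c_{-M}=c_M$. \hfill$\Box$

\medskip
At $\mu=0$ only the coverings with $n_s=N$ contribute to the right side of (\ref{rec}). For $M\ge2$ they are the coverings of a M\"obius strip with $M-2$ rows, so we recover the relation of \cite{luwu} for a free boundary. At $\mu=1$ the sign $(-1)^{n_s}$ cannot be dropped. For $N=2$ and $\rho=1$, for instance, $Z_2=6$ while $Z_{-2}=2$. Thus the unsigned relation of \cite{luwu} fails on the projective plane, and (\ref{rec}) takes its place.

\section{Summary and discussion}
We have solved the dimer problem on the square net twisted in both directions. The solution (\ref{main}) contains the M\"obius strip of even length as a special case. It leads to the asymptotic formula (\ref{asym}) and to the reciprocity relation (\ref{rec}).

According to Cardy and Peschel \cite{cp}, a cone of angle $\pi$ in a critical system of central charge $c$ contributes $(c/8)\ln N$ to $\ln Z$. Theorem 2 proves this prediction for dimers on the projective plane, with two cones and $c=1$. It also shows that the parities of $M$ and $N$ enter the limit only through a factor $\sqrt2$, whereas on the Klein bottle they change the function of the shape \cite{cim}.

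For even $M$ and $N$ the net is locally bipartite but not bipartite. By Theorem 1.1(i) of Cimasoni and Pham \cite{cimpham}, the generating function of its orientation double cover is then $(Z^{\rm Proj}_{M,N})^2$. This cover is a square net on a sphere with four cones of angle $\pi$, so Theorems 1 and 2 solve that problem as well. Its finite-size factor is proportional to $N^{1/2}/\eta(i\tau)$.

We have not determined the asymptotic form for seam weights other than $\mu=0$ and $\mu=1$, nor a reciprocity relation in $M$ for odd $N$.

\end{document}
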